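\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Surfaces in two-generator 3-manifolds]{Totally geodesic and acylindrical surfaces in two-generator 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an orientable hyperbolic 3-manifold whose fundamental group is generated by two elements contains no closed orientable embedded totally geodesic surface. This was known for separating surfaces, because a separating surface in such a manifold cannot be acylindrical. We show that this topological obstruction disappears for non-separating surfaces: for each $g\geq 2$ we construct a closed hyperbolic manifold of Heegaard genus 2, with volume at most linear in $g$, that contains $4^{g-1}$ non-isotopic acylindrical surfaces of genus $g$.
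\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable incompressible surface of genus at least 2, embedded in an orientable 3-manifold $M$, and let $N$ be the result of cutting $M$ along $S$. One says that $S$ is \emph{acylindrical} when every incompressible annulus properly embedded in $N$ is parallel into $\partial N$. Totally geodesic surfaces in hyperbolic manifolds have this property, and the usual way to show that a manifold has no embedded totally geodesic surface is to show that it has no acylindrical one.

Menasco and Reid \cite{MR} proved that a hyperbolic knot whose group is generated by two elements has no closed embedded totally geodesic surface in its complement. The reason is algebraic. A separating acylindrical surface splits the fundamental group as a free product amalgamated along a malnormal subgroup. By a theorem of Karrass and Solitar \cite{KS}, a two-generator group with such a splitting is a free product of cyclic groups; see also \cite{BW}. All closed surfaces in $S^3$ separate, so this is enough for knots. A non-separating surface gives an HNN extension instead, and the argument does not apply.

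Two questions remain, and as far as we know neither has been answered. Can a two-generator hyperbolic 3-manifold contain a closed non-separating totally geodesic surface? Can it contain a non-separating acylindrical surface? Manifolds of Heegaard genus 2 are known to contain incompressible surfaces of arbitrarily high genus \cite{E}. For acylindrical surfaces the best result we know is due to Eudave-Mu\~noz and Neumann-Coto \cite{EN}, who found them, with any genus, in manifolds of Heegaard genus 3.

The two questions have opposite answers. We first show that a two-generator hyperbolic 3-manifold contains no closed orientable embedded totally geodesic surface, separating or not. The proof starts from the description by Kapovich and Weidmann \cite{KW} of two-generator groups acting on trees. This produces a free subgroup of rank 2 whose convex core has a flat face. The involution that exchanges the two free generators produces a second face. The two faces use up all the area of the boundary of the core, and they cannot be fitted together. As a consequence, if a closed hyperbolic 3-manifold contains an orientable embedded totally geodesic surface, then all two-generator subgroups of its fundamental group are free.

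We then show that no proof of this theorem can rest on acylindricity alone. For every $g\geq 2$ there is a closed hyperbolic manifold of Heegaard genus 2 containing a non-separating acylindrical surface of genus $g$. This lowers the Heegaard genus in \cite{EN} to the least possible value. Hass \cite{H} showed that a compact 3-manifold has only finitely many acylindrical surfaces, and that in the hyperbolic case their genus is at most a constant times the volume. In our examples the genus is comparable to the volume, and the number of surfaces is exponential in it.

The surfaces are built from level curves and saddles, in the manner of Hatcher and Thurston \cite{HT}. Their complements are chains of blocks glued along pairs of pants, similar to those used by Agol \cite{A}, and we analyze the gluing by cut and paste arguments like those of Myers \cite{My}.

\section{Totally geodesic surfaces in two-generator manifolds}

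In this section $M=\mathbb{H}^3/\Gamma$ is a complete orientable hyperbolic 3-manifold, of finite or infinite volume, and $S$ is a closed, connected, orientable, totally geodesic surface embedded in $M$.

The preimage of $S$ is a locally finite family $\mathcal{P}$ of disjoint planes in $\mathbb{H}^3$. The dual tree $T$ has an edge for each plane and a vertex for each complementary region. The group $\Gamma$ permutes the edges transitively. As $S$ is two-sided, $\Gamma$ preserves an orientation of the edges.

A nontrivial element that preserves a plane of $\mathcal{P}$ is loxodromic, and its axis lies in that plane. Since the planes are disjoint, the element preserves no other plane, and each of its roots preserves the same plane. So for every $\gamma\neq 1$ in $\Gamma$, the set $\Fix(\gamma)\subset T$ is empty, a vertex or an edge, and
\begin{equation}\label{roots}
\Fix(\gamma^n)=\Fix(\gamma)\qquad\text{for all } n\neq 0.
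\end{equation}

The following fact is well known.

\begin{lemma}\label{free}
Two non-commuting elements of $\Gamma$ that fix a common vertex of $T$ form a basis of a free group.
\end{lemma}

\begin{proof}
The group $H$ that they generate is nonelementary. It preserves a region, so its limit set misses the open disc at infinity behind a boundary plane of that region. Thus $H$ has infinite covolume, and an irreducible compact core \cite{Sc} of $\mathbb{H}^3/H$ has a boundary component of genus at least 2. The core collapses to a 2-complex of negative Euler characteristic, so $H$ has a presentation of deficiency at least 2. By a theorem of Magnus \cite{Ma}, a group that has such a presentation and is generated by two elements is free on them.
\end{proof}

\begin{theorem}\label{geodesic}
An orientable hyperbolic 3-manifold whose fundamental group is generated by two elements contains no closed orientable embedded totally geodesic surface.
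\end{theorem}

Suppose that $\Gamma$ is generated by two elements and that $S$ exists. As $\Gamma$ contains $\pi_1(S)$, it is neither free nor abelian. By Lemma \ref{free} it fixes no vertex of $T$.

We need two claims. The first is a special case of the main result of \cite{KW}, and we will prove it for completeness.

\begin{claim}\label{pair}
The group $\Gamma$ is generated by elements $f$ and $s$ such that $f$ preserves a plane $\Pi\in\mathcal{P}$, and $\Pi$ and $\Pi'=s\Pi$ are boundary planes of the same region $v$. One of the two corresponding edges of $T$ points towards $v$ and the other points away from $v$.
\end{claim}

Put $f'=sfs^{-1}$ and $H=\langle f,f'\rangle$. The axes $A\subset\Pi$ of $f$ and $A'\subset\Pi'$ of $f'$ are different, and both elements fix $v$. So $H$ is free with basis $f,f'$, by Lemma \ref{free}. Because of the orientations, no element of $H$ takes $\Pi$ to $\Pi'$. Since $\Pi'$ is the only plane of $\mathcal{P}$ that contains $A'$, it follows that
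\begin{equation}\label{star}
A'\not\subset h\Pi\qquad\text{for all } h\in H.
\end{equation}

\begin{claim}\label{jump}
At least one of the planes $\Pi$ and $\Pi'$ has non-cyclic stabilizer in $H$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{geodesic}]
The pairs $(f,\Pi)$ and $(f',\Pi')$ play symmetric roles, so we may assume that the stabilizer $K$ of $\Pi$ in $H$ is not cyclic. Then $K$ is a nonelementary Fuchsian group. Let $D\subset\Pi$ be the convex hull of its limit set. It is 2-dimensional and contains $A$.

Let $\mathcal{C}$ be the convex hull of the limit set of $H$. It lies in the closure of the region $v$, and it contains $D$ and $A'$. So $\mathcal{C}$ has nonempty interior, and $\Pi$ and $\Pi'$ are support planes of $\mathcal{C}$. With its path metric, $\partial\mathcal{C}/H$ is a complete hyperbolic surface of finite area, homeomorphic to the conformal boundary of $\mathbb{H}^3/H$ (see \cite{EM}). Bers's area inequality \cite{B} says that the conformal boundary of a nonelementary Kleinian group with $r$ generators has area at most $4\pi(r-1)$. Hence
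\begin{equation}\label{area}
\operatorname{area}(\partial\mathcal{C}/H)\leq 4\pi .
\end{equation}
We will use repeatedly that if a support plane contains an interior point of a geodesic line or a flat convex region lying in $\mathcal{C}$, then it contains the whole line or region.

The elements $f$ and $f'$ are conjugate, and their four fixed points are distinct. Let $j$ be the M\"obius involution that exchanges their attracting fixed points and exchanges their repelling fixed points. Then $jfj=f'$ and $jf'j=f$. So $j$ normalizes $H$ and preserves $\mathcal{C}$. (We do not claim that $j$ preserves $\mathcal{P}$.) The set $D'=jD$ is a flat region of $\partial\mathcal{C}$ that lies in $j\Pi$ and contains $A'$.

Call the $H$-translates of $D$ and $D'$ \emph{tiles}. Different translates of $D$ lie in different planes of $\mathcal{P}$, and different translates of $D'$ lie in different planes of $j\mathcal{P}$. So the tiles form a locally finite family, and two different tiles of the same kind are disjoint. Tiles of different kinds have disjoint interiors, since otherwise $j\Pi$ would be an $H$-translate of $\Pi$, contrary to \eqref{star}.

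Thus the interiors of $D/K$ and $D'/jKj$ embed disjointly in $\partial\mathcal{C}/H$. In particular $D/K$ has finite area. The group $K$ is free, and it has no parabolic elements because $S$ is closed. So $D/K$ is a compact hyperbolic surface with nonempty geodesic boundary, and its area is at least $2\pi$. The same holds for $D'/jKj$. By \eqref{area} these two compact surfaces cover $\partial\mathcal{C}/H$, so the tiles cover $\partial\mathcal{C}$.

Let $\ell$ be any boundary line of $D'$. As $\partial\mathcal{C}$ is a surface without boundary, some other tile meets $\ell$. This tile is not a translate of $D'$, so it is $hD$ for some $h\in H$, and $\ell$ lies in the support plane $h\Pi$. By \eqref{star}, $A'$ is therefore not a boundary line of $D'$. So $A'$ meets the interior of $D'$, and the support plane $\Pi'$ contains $D'$. Now $\ell$ lies in both $\Pi'$ and $h\Pi$. These are planes of $\mathcal{P}$, so they are equal, and this contradicts \eqref{star}.
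\end{proof}

\begin{proof}[Proof of Claim \ref{pair}]
We first find a generating pair with one member that fixes a vertex. Let $F$ be the free group on two given generators of $\Gamma$, and suppose that neither of them fixes a vertex. Subdividing the Cayley tree of $F$ gives a tree $T'$, on which $F$ acts freely with finite quotient, and an equivariant map $p:T'\to T$ that takes edges onto edges. Choose such a pair $(T',p)$ so that $T'/F$ has as few edges as possible.

The kernel of $F\to\Gamma$ is nontrivial, so $p$ is not injective. Hence two edges $e_1=[u,u_1]$ and $e_2=[u,u_2]$ have the same image. They lie in different orbits, because an element taking $e_1$ to $e_2$ would preserve the orientation induced from $T$, and so would fix $u$. If $u_1$ and $u_2$ were in different orbits, then folding $e_1$ with $e_2$ would give a smaller pair. So $u_2=wu_1$ for some $w\in F$, and $w$ fixes $p(u_1)$. The loop in $T'/F$ that represents $w$ crosses the image of $e_1$ exactly once, so $w$ belongs to a basis of $F$.

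Thus $\Gamma=\langle f,s\rangle$ with $X=\Fix(f)$ nonempty. Neither $f$ nor $s$ is trivial, as $\Gamma$ is not cyclic. We show next that $X$ meets $sX$.

Suppose it does not. For an edge $\gamma$ with exactly one endpoint in $X$, let $U_\gamma$ be the set of vertices that $\gamma$ separates from $X$, and let $U_\gamma^c$ be the set of the remaining vertices. The sets $U_\gamma$ are disjoint, and by \eqref{roots} no nontrivial power of $f$ preserves any of them. Let $\alpha$ and $\beta$ be the first edges of the shortest paths from $X$ to $sX$ and to $s^{-1}X$. Then
\[
sU_\beta^c\subset U_\alpha,\qquad s^{-1}U_\alpha^c\subset U_\beta .
\]
Put $U=U_\alpha\cup U_\beta$. If $\beta$ is not in the $\langle f\rangle$-orbit of $\alpha$, then $f^nU\subset U^c$ and $s^nU^c\subset U$ for all $n\neq 0$. By the ping-pong lemma $\Gamma$ is free, which is impossible.

If $\beta=f^k\alpha$, replace $s$ by $sf^k$, so that $\beta=\alpha$ and $U=U_\alpha$. Again $f^nU\subset U^c$ for $n\neq0$. Now $U$ and $U^c$ span subtrees, and $s^{\pm1}U^c\subset U$. So $U^c$ contains no fixed vertex of $s$. It contains no vertex $y$ of a translation axis of $s$ either, since $y$ lies between $s^{-1}y$ and $sy$. For $n\neq0$, the segment from any vertex $x$ to $s^nx$ meets the fixed set or the axis of $s^n$, and this is the same as that of $s$ by \eqref{roots}. Hence $s^nU^c\subset U$, and $\Gamma$ is again free.

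So $X$ meets $sX$. As $\Gamma$ fixes no vertex, $X$ is an edge $e$, the edge $se$ is different from $e$, and their common vertex $v$ is not fixed by $s$. Therefore $e=[s^{-1}v,v]$ and $se=[v,sv]$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{jump}]
Basis elements of a free group generate maximal cyclic subgroups. So if both stabilizers are cyclic, they are $\langle f\rangle$ and $\langle f'\rangle$.

The abstract free group $F$ on the letters $f$ and $s$ is the HNN extension of $H$ in which $s$ conjugates $f$ to $f'$. Its Bass--Serre tree $T_0$ maps equivariantly to $T$, with the vertex stabilized by $H$ going to $v$. The edges at this vertex are the cosets $h\langle f\rangle$ and $h\langle f'\rangle$ with $h\in H$, and they go to the planes $h\Pi$ and $h\Pi'$. Different cosets give different planes. So the map $T_0\to T$ is locally injective, and hence injective. The kernel of $F\to\Gamma$ then acts trivially on $T_0$, so it lies in $H$ and is trivial. This makes $\Gamma$ free, a contradiction.
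\end{proof}

\begin{corollary}
Suppose that a closed orientable hyperbolic 3-manifold $M$ contains a closed orientable embedded totally geodesic surface. Then every two-generator subgroup of $\pi_1(M)$ is free. In particular, every finite cover of $M$ has rank and Heegaard genus at least 3.
\end{corollary}

\begin{proof}
By a theorem of Jaco and Shalen \cite[Theorem VI.4.1]{JS}, a two-generator subgroup of the fundamental group of an atoroidal Haken manifold is free, free abelian, or of finite index. The group $\pi_1(M)$ contains no $\mathbb{Z}^2$. Finite index is excluded by Theorem \ref{geodesic}, since each finite cover of $M$ also contains a closed orientable embedded totally geodesic surface.
\end{proof}

\section{Acylindrical surfaces in manifolds of Heegaard genus two}

Let $\Sigma$ be a closed oriented surface of genus 2. Take disjoint non-separating curves $a,b,c$ that cut $\Sigma$ into two pairs of pants, and put $d=a\cup b$. Orient the curves so that $c$ is homologous to $d$. Cutting $\Sigma$ along $d$ gives a four-holed sphere $Q_d$ that contains $c$. Cutting along $c$ gives a twice-holed torus $Q_c$ that contains $d$.

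We measure distances in these two surfaces in the graph whose vertices are the isotopy classes of essential arcs and non-peripheral essential curves, with an edge for each pair that can be made disjoint. The distance between two multicurves is the least distance between their components. There is a number $L_0$ such that arcs or curves meeting in at most 4 points are at distance at most $L_0$. Fix $L>2L_0+5$. Pseudo-Anosov maps have unbounded orbits in these graphs \cite{MM}. So there are homeomorphisms $\psi$ and $\psi'$ of $\Sigma$, supported in the interiors of $Q_d$ and $Q_c$ respectively, such that
\[
\dist_{Q_d}(c,\psi c)\geq L,\qquad \dist_{Q_c}(d,\psi' d)\geq L .
\]

Let $h_k=\psi\psi'\psi\cdots$ be the alternating product with $k$ factors. Define the oriented multicurve $m_k$ to be $h_k(c)$ for even $k$ and $h_k(d)$ for odd $k$. Let $Q_k$ be $\Sigma$ cut along $m_k$. Since $\psi$ fixes $d$ and $\psi'$ fixes $c$, we have:

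\begin{enumerate}
\item All the $m_k$ are homologous.
\item The union $m_k\cup m_{k+1}$ equals $h_k(c\cup d)$. So it cuts $\Sigma$ into two pairs of pants, each with oriented boundary $\pm(m_{k+1}-m_k)$.
\item For $k\geq1$, the multicurves $m_{k-1}$ and $m_{k+1}$ are at distance at least $L$ in $Q_k$.
\end{enumerate}

Let $V$ be a handlebody bounded by $\Sigma$ in which $c$ bounds a disc, and such that cutting along this disc leaves a solid torus in which $a$ and $b$ are longitudes. Then $d$ bounds an annulus $A_V$ in $V$ that is disjoint from the disc. Fix $g\geq 2$ and put $n=2g-2$. Let $W$ and $A_W$ be copies of $V$ and $A_V$, with $\partial W$ identified with $\Sigma$ by $h_{n+1}$. So $m_{n+2}$ bounds a disc in $W$, and $\partial A_W=m_{n+1}$. Define
\[
M_g=V\cup\big(\Sigma\times[0,n+1]\big)\cup W .
\]

For each $k=1,\dots,n$, the curves $m_k\cup m_{k+1}$ cut the level $\Sigma\times\{k\}$ into two pairs of pants. Choose either one and call it $P_k$, and call the other $P_k'$. Put
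\[
S=A_V\ \cup\ \bigcup_{k=1}^{n+1}\big(m_k\times[k-1,k]\big)\ \cup\ \bigcup_{k=1}^{n}P_k\ \cup\ A_W .
\]
This is a closed connected embedded surface with Euler characteristic $-n$. By (2), the orientations of the $m_k$ extend to an orientation of $S$. So $S$ has genus $g$. The manifold $M_g$ does not depend on the choice of the $P_k$, but $S$ does.

Let $N$ be $M_g$ cut along $S$. The surface $F=P_1'\cup\dots\cup P_n'$ is properly embedded in $N$. It cuts $N$ into a chain of handlebodies $B_1,\dots,B_{n+1}$, which we call \emph{blocks}. In particular $N$ is connected, so $S$ does not separate. The boundary of $B_k$ consists of some annuli in $\partial N$, which we call \emph{vertical}, and one or two \emph{horizontal} copies of $Q=Q_k$. There are two kinds of blocks.

A \emph{middle block} is a product $B_k=Q\times[k-1,k]$, with $2\leq k\leq n$. Let $\mu$ be the union of the multicurve $m_{k-1}$ on its bottom and the multicurve $m_{k+1}$ on its top.

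The \emph{end block} $B_1$ is a copy of $V$ cut along $A_V$. It has two vertical annuli and one horizontal four-holed sphere $Q$. Let $\mu$ be the curve $m_2$ in $Q$. The curve $m_0$ bounds a disc $E$ that cuts $B_1$ into two solid tori, and each of them has one of the vertical annuli as a longitudinal annulus. So $B_1$ is the exterior of a trivial 2-string tangle. The cores of the vertical annuli represent a basis of $\pi_1(B_1)$, and up to isotopy $\partial E$ is the only essential curve of $Q$ that bounds a disc in $B_1$. The end block $B_{n+1}$ is described in the same way, with $\mu=m_n$ and $\partial E=m_{n+2}$.

In every block, $\mu$ cuts each horizontal surface into two pairs of pants, one in $\partial N$ and one in $F$. So $\mu\subset\partial F$.

\begin{theorem}\label{acyl}
For every choice of the $P_k$, the surface $S$ is incompressible and acylindrical. The manifold $N$ is irreducible and contains no incompressible torus.
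\end{theorem}

The theorem follows from two properties of the blocks.

\begin{lemma}\label{blocks}
Let $B$ be a block.
\begin{enumerate}
\item[(a)] Every essential disc in $B$ meets $\mu$ in more than 4 points.
\item[(b)] Every incompressible annulus in $B$ whose boundary misses $\mu$ is parallel into $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{acyl}]
Call a disc properly embedded in a block $B$ \emph{small} if its boundary meets $\partial F$ in at most 4 points. By Lemma \ref{blocks}(a), a small disc is parallel to a disc $\Delta\subset\partial B$. The curves of $\partial F$ are essential in $\partial B$, so $\Delta\cap\partial F$ consists of at most two arcs. Applying this to discs that miss $\partial F$, we see that $F\cap B$ and $\partial N\cap B$ are incompressible in $B$. As the blocks are irreducible, so is $N$.

Let $X$ be either a compressing disc for $\partial N$ or an incompressible annulus that is not boundary parallel. Isotope $X$ so that $X\cap F$ has as few components as possible. Then no circle of $X\cap F$ is trivial in $X$. No arc of $X\cap F$ cuts off a disc from $X$ either. An outermost such arc would give a small disc, and pushing it across $\Delta\cap F$ would remove the arc.

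So a compressing disc would lie in a block, which we have already excluded. Thus $\partial N$ is incompressible and $X$ is an annulus. There are two cases.

\medskip
\emph{Case 1: $X\cap F$ is a nonempty collection of spanning arcs of $X$.}

These arcs cut $X$ into squares, and each square $Y$ is a small disc. The two arcs of $\Delta\cap\partial F$ cut the corresponding disc $\Delta$ into a rectangle and two bigons.

If the bigons lie in $F$, then some arc of $X\cap F$ is inessential in $F$. An outermost such arc in $F$ gives a boundary compression of $X$ along a spanning arc. As $N$ is irreducible and $\partial N$ is incompressible, $X$ is then boundary parallel, contrary to its choice.

Otherwise the bigons lie in $\partial N$ and the rectangle lies in $F$. Pushing $Y$ across the rectangle removes two arcs of $X\cap F$, which contradicts minimality.

\medskip
\emph{Case 2: $X\cap F$ is a possibly empty collection of core circles of $X$.}

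Let $Y$ be a piece of $X$, cut along $F$, that contains a component of $\partial X$. By Lemma \ref{blocks}(b), $Y$ is parallel to an annulus $Y'$ in the boundary of its block. No component of $F$ is an annulus, so each component of $Y'\cap F$ contains a boundary curve of $Y'$.

If $Y=X$, it follows that $Y'\subset\partial N$, so $X$ is boundary parallel. If $Y\neq X$, then $Y'$ is the union of an annulus in $\partial N$ and an annulus in $F$. Pushing $Y$ across the second annulus removes a circle of $X\cap F$. Both outcomes are contradictions, so $S$ is acylindrical.

\medskip
Finally, let $Z$ be an incompressible torus in $N$. It cannot lie in a handlebody, so after an isotopy it meets $F$ in a nonempty collection of essential circles. Every essential circle in a pair of pants is boundary parallel. Hence some annulus $R\subset F$ joins $Z$ to $\partial N$ and has interior disjoint from $Z$. The frontier of a regular neighborhood of $Z\cup R$ includes an incompressible annulus, which must be boundary parallel. Since no component of $\partial N$ is a torus, the solid torus of parallelism is on the side that contains $Z$. So $Z$ is compressible, a contradiction.
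\end{proof}

To prove Lemma \ref{blocks} we need to control the discs in a block. We put all curves on $\partial B$ in minimal position with each other and with the vertical annuli, for instance by making them geodesic. A \emph{trace} of a curve is a component of its intersection with a horizontal surface that is an essential arc or a non-peripheral curve. In a middle block we identify both the top and the bottom with $Q$.

Bounds of the following kind are due to Masur and Schleimer \cite{MS}. We give a short proof of the version we need.

\begin{lemma}\label{discs}
Let $D$ be an essential disc in a block $B$. If $B$ is a middle block, then some trace of $\partial D$ on the bottom is within distance 1 of some trace of $\partial D$ on the top. If $B$ is an end block, then some trace of $\partial D$ is within distance 2 of $\partial E$.
\end{lemma}

\begin{proof}
If $\partial D$ misses the vertical annuli, then $B$ is an end block and $\partial D$ is isotopic to $\partial E$. So assume that $\partial D$ crosses the vertical annuli.

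We treat the two kinds of blocks together. In a middle block, let $Q$ now denote the bottom, and let $\mathcal{N}$ be the set of isotopy classes of the traces of $\partial D$ on the top. Make the arcs of $\partial D$ in the vertical annuli vertical. Put $E=\alpha\times I$, where $\alpha$ is parallel to a top trace and disjoint from all the top traces. In an end block, let $\mathcal{N}$ consist of $\partial E$ and the essential arcs that can be isotoped off $\partial E$. In both cases $\partial D\cap\partial E$ lies in $Q$, and $\partial E\cap Q$ belongs to $\mathcal{N}$. Call an arc in $Q$ \emph{near} if it can be isotoped off some member of $\mathcal{N}$. It suffices to show that $\partial D\cap Q$ contains a near arc.

Consider more generally a disc $D'$ whose boundary consists of $r\geq1$ of the components of $\partial D-Q$ together with $r$ arcs in $Q$, which may be inessential. We prove:

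\smallskip
\noindent $(*)$ \emph{If $r=1$, the arc of $\partial D'\cap Q$ belongs to $\mathcal{N}$. If $r\geq2$, at least two arcs of $\partial D'\cap Q$ are near.}
\smallskip

Suppose first that $r=1$. In a middle block, the bottom arc of $\partial D'$ is homotopic to its top arc, and hence isotopic to it, so $(*)$ holds. In an end block, the arc joins two different components of $\partial Q$, so it is at least essential.

For the remaining cases we use induction on the number of points of $\partial D'\cap\partial E$. If there are none, $(*)$ is clear. Otherwise remove the circles of $D'\cap E$, and choose an arc of $D'\cap E$ that cuts off an outermost half disc of $E$ meeting $\partial B$ in an arc $\epsilon\subset Q$. Surgery on $D'$ along this half disc gives two discs $D_1$ and $D_2$. Each can be pushed off $D'$, and each meets $\partial E$ in fewer points than $D'$ does.

Suppose that both ends of $\epsilon$ lie on the same arc of $\partial D'\cap Q$. Then one of the new discs, say $D_1$, has its boundary in $Q$. If $\partial D_1$ is trivial in $Q$, then $D_2$ has the same arcs as $D'$ up to isotopy, and we apply induction to $D_2$. If not, then $B$ is an end block and $\partial D_1$ is isotopic to $\partial E$. So all the arcs of $D'$ can be isotoped off $\partial E$, and $(*)$ holds.

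Suppose now that $\epsilon$ joins two different arcs. Then each $D_i$ has exactly one new arc in $Q$, and its other arcs are arcs of $D'$. If some $D_i$ has only one arc, then by induction this arc belongs to $\mathcal{N}$. It can be pushed off $\partial D'$, so all the arcs of $D'$ are near. Otherwise each $D_i$ has two near arcs by induction, and at least one of these is an arc of $D'$. So $D'$ has two near arcs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{blocks}]
(a) Suppose that an essential disc $D$ meets $\mu$ in at most 4 points. Then each trace of $\partial D$ is within distance $L_0$ of the part of $\mu$ on the same horizontal surface. By Lemma \ref{discs}, the distance from $m_{k-1}$ to $m_{k+1}$ in $Q_k$ is at most $2L_0+2$. This contradicts (3).

(b) Suppose that $X$ is an incompressible annulus in $B$ that misses $\mu$ and is not boundary parallel. As $B$ is a handlebody, $X$ is boundary compressible. The compression gives an essential disc $D$ disjoint from $X$.

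Let $B$ be a middle block. If a component $x$ of $\partial X$ crosses the vertical annuli, then it has traces on both the top and the bottom. These are disjoint from $\mu$ and from the traces of $\partial D$. By Lemma \ref{discs}, $m_{k-1}$ and $m_{k+1}$ are then at distance at most 5, contrary to (3). So we may assume that $\partial X\subset Q\times\partial I$. An incompressible annulus in $Q\times I$ with boundary in $Q\times\partial I$ is boundary parallel or isotopic to a product $y\times I$ \cite[Section 3]{W}. In the second case $y$ can be isotoped off each of $m_{k-1}$ and $m_{k+1}$. By (3), $y$ is peripheral, so $X$ is boundary parallel after all.

Let $B$ be an end block. If a component of $\partial X$ has a trace, then by Lemma \ref{discs} the distance from $\mu$ to $\partial E$ is at most 4, again contrary to (3). So both components of $\partial X$ are parallel to cores of vertical annuli. They are homotopic in $B$, and the two cores represent a basis of $\pi_1(B)$, so they are parallel to the same core. Thus $X$ and an annulus in $\partial B$ together bound a solid torus. The core is primitive in $\pi_1(B)$, so it is a longitude of this solid torus, and $X$ is boundary parallel.
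\end{proof}

\begin{theorem}\label{examples}
There is a constant $C$ such that, for every $g\geq2$, the manifold $M_g$ is a closed hyperbolic 3-manifold of Heegaard genus 2 and volume at most $Cg$. It contains $4^{g-1}$ pairwise non-isotopic, non-separating, acylindrical surfaces of genus $g$.
\end{theorem}

\begin{proof}
By Theorem \ref{acyl}, $M_g$ is irreducible and Haken. An incompressible torus in $M_g$ could be isotoped to meet $S$ in essential circles. The resulting annuli in $N$ would be boundary parallel, so the torus could be pushed into $N$, which is impossible. Also, $M_g$ is not Seifert fibered, for otherwise $S$ would be horizontal and $N$ would be an $I$-bundle, which contains essential annuli. So $M_g$ is hyperbolic by Thurston's theorem for Haken manifolds \cite{T}. The surface $\Sigma\times\{0\}$ is a Heegaard surface of genus 2, and no hyperbolic manifold has one of smaller genus.

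Fix triangulations of $V$ and of the mapping cylinders of $\psi$ and $\psi'$ that all restrict to the same triangulation of $\Sigma$. The manifold $M_g$ is assembled from two copies of $V$ and $2g-1$ of these cylinders. So the number of its tetrahedra, and hence its volume, is at most a constant times $g$.

There are $2^n=4^{g-1}$ ways to choose the $P_k$. It remains to show that different choices give non-isotopic surfaces. Let $S$ and $S'$ come from choices that differ at level $k$, so the pair of pants $P_k'$ associated with $S$ lies in $S'$.

Consider the topological planes that cover $S$ in the universal cover of $M_g$. A nontrivial element of $\pi_1(M_g)$ preserves at most one of them. Otherwise it would preserve two boundary planes of one complementary region, and the annulus theorem \cite{JS} would give an essential annulus in $N$.

By (2), $P_k'$ lies to the left of one of $m_k$ and $m_{k+1}$ and to the right of the other. So it meets $S$ from one side along $m_k$, and from the other side along $m_{k+1}$. A lift of $P_k'$ therefore has boundary lines on two different planes. Its stabilizer contains a nontrivial element preserving the first plane and a nontrivial element preserving the second. Hence this stabilizer preserves no plane, which means that $\pi_1(P_k')$ is not conjugate into $\pi_1(S)$. As $P_k'\subset S'$, the surfaces $S$ and $S'$ are not isotopic.
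\end{proof}

\begin{corollary}
For every $g\geq2$ there is a closed hyperbolic 3-manifold whose fundamental group is generated by two elements and has a malnormal subgroup isomorphic to the fundamental group of the closed orientable surface of genus $g$.
\end{corollary}

\begin{proof}
Take $\pi_1(S)$ in $\pi_1(M_g)$. We saw in the previous proof that the stabilizers of different planes covering $S$ intersect trivially.
\end{proof}

\begin{remark}
By Theorem \ref{geodesic}, none of the surfaces in Theorem \ref{examples} is isotopic to a totally geodesic surface. In Theorem \ref{geodesic} the surface must be closed: the complement of the Whitehead link has a two-generator group and contains an embedded totally geodesic thrice-punctured sphere. We used orientability to orient the edges of $T$, and we do not know whether a two-generator orientable hyperbolic 3-manifold can contain a closed one-sided embedded totally geodesic surface.
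\end{remark}

\begin{thebibliography}{MM}

\bibitem[A]{A} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem[B]{B} L. Bers, \emph{Inequalities for finitely generated Kleinian groups}, J. Analyse Math. 18 (1967), 23--41.

\bibitem[BW]{BW} M. Boileau and R. Weidmann, \emph{The structure of 3-manifolds with two-generated fundamental group}, Topology 44 (2005), 283--320.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 113--253.

\bibitem[E]{E} M. Eudave-Mu\~noz, \emph{Incompressible surfaces in tunnel number one knot complements}, Topology Appl. 98 (1999), 167--189.

\bibitem[EN]{EN} M. Eudave-Mu\~noz and M. Neumann-Coto, \emph{Acylindrical surfaces in 3-manifolds and knot complements}, arXiv:math/0603589.

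\bibitem[H]{H} J. Hass, \emph{Acylindrical surfaces in 3-manifolds}, Michigan Math. J. 42 (1995), 357--365.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985), 225--246.

\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[KW]{KW} I. Kapovich and R. Weidmann, \emph{Two-generated groups acting on trees}, Arch. Math. 73 (1999), 172--181.

\bibitem[KS]{KS} A. Karrass and D. Solitar, \emph{The free product of two groups with a malnormal amalgamated subgroup}, Canad. J. Math. 23 (1971), 933--959.

\bibitem[Ma]{Ma} W. Magnus, \emph{\"Uber freie Faktorgruppen und freie Untergruppen gegebener Gruppen}, Monatsh. Math. Phys. 47 (1939), 307--313.

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

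\bibitem[MS]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[MR]{MR} W. Menasco and A. Reid, \emph{Totally geodesic surfaces in hyperbolic link complements}, in: Topology '90, de Gruyter, 1992, 215--226.

\bibitem[My]{My} R. Myers, \emph{Simple knots in compact, orientable 3-manifolds}, Trans. Amer. Math. Soc. 273 (1982), 75--91.

\bibitem[Sc]{Sc} P. Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem[T]{T} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
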